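\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\Box$\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hombar}{\overline{\Hom}}
\newcommand{\Injbar}{\overline{\mathrm{Inj}}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\QQ}{\mathbb{Q}}
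\newcommand{\Sigmahat}{\widehat{\Sigma}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\trl}{\lhd}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Blocks of the bifree and left-free double Burnside ring by a trace argument\footnote{{\bf MR Subject Classification:} 19A22, 20C15. {\bf Keywords:} Burnside ring, double Burnside ring, marks, blocks.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
We give a short proof of Boltje and K\"ulshammer's classification of the blocks of the bifree and the left-free double Burnside ring, over $\ZZ$ and over $\QQ$. One commutator and one trace show, for both rings at once, that every integral central idempotent comes from the ordinary Burnside ring.
\end{abstract}


\section{Introduction}\label{sec intro}

The purpose of this note is to simplify the proofs of the two main theorems of Boltje and K\"ulshammer in \cite{BK}. For a finite group $G$, these theorems describe the blocks, that is, the primitive central idempotents, of the Grothendieck rings $B^\Delta(G,G)\subseteq B^{\trl}(G,G)$ of bifree and of left-free $(G,G)$-bisets.

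\smallskip
We begin with the bifree ring. Choose one subgroup of $G$ of each isomorphism type, and call the resulting set $\Sigmahat_G$. Let $\calE_G$ consist of the pairs $(U,\chi)$ for which $U\in\Sigmahat_G$ and $\chi\in\Irr_\QQ(\Out(U))$ occurs in the permutation module on the $G$-conjugacy classes of injective homomorphisms $U\to G$. Write $U^{(\infty)}$ for the last term of the derived series of $U$.

\begin{theorem}\label{thm bifree intro}
{\rm (\cite[Theorem~1.1]{BK})} The algebra $\QQ B^\Delta(G,G)$ has one block $e_{(U,\chi)}$ for each $(U,\chi)\in\calE_G$, the ring $B^\Delta(G,G)$ has one block $e_W$ for each perfect $W\in\Sigmahat_G$, and there are no others. The block $e_W$ is the sum of the $e_{(U,\chi)}$ with $U^{(\infty)}\cong W$.
\end{theorem}

The second theorem concerns the left-free ring.

\begin{theorem}\label{thm left-free intro}
{\rm (\cite[Theorem~1.2]{BK})} The only block of $B^{\trl}(G,G)$ is $1$. The blocks of $\QQ B^{\trl}(G,G)$ lie in $\QQ B^\Delta(G,G)$. One obtains them by summing the $e_{(U,\chi)}$ over the classes of the equivalence relation on $\calE_G$ generated by
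\begin{equation}\label{eqn relation intro}
  e_{(U,\chi)}\,\QQ B^{\trl}(G,G)\,e_{(U',\chi')}\neq\{0\}\,.
\end{equation}
\end{theorem}

We prove both results for all the coefficient rings treated in \cite{BK}. Theorem~\ref{thm bifree intro} is contained in Theorems~\ref{thm bifree R} and~\ref{thm bifree K}, and Theorem~\ref{thm left-free intro} in Theorems~\ref{thm left-free R} and~\ref{thm left-free K}.

The idea is the following. Left-free bisets act by integer matrices on the conjugacy classes of homomorphisms $U\to G$, and the Burnside ring $B(G)$ acts by diagonal matrices. A central idempotent $e$ commutes with these diagonal matrices, so it preserves the span of the $\Aut(U)$-orbit of the inclusion map. On this orbit its diagonal is constant, so the trace shows that it acts there as $0$ or $1$. It follows that $e$ comes from $B(G)$.

\smallskip
The only earlier proof known to us is the one in \cite{BK}. There, the bifree case uses Green's theorem on the dimensions of relatively projective modules, followed by a study of primitive decompositions in endomorphism rings of permutation modules. The left-free case is deduced from the integral and rational bifree classifications. This deduction needs the decomposition $\QQ B^{\trl}(G,G)=\QQ B^\Delta(G,G)\oplus J$ from \cite{BD}, with $J$ the Jacobson radical, and it invokes a character criterion for (\ref{eqn relation intro}) which is obtained by a long computation in a ghost ring \cite[Section~6]{BK}. None of these steps is needed here. We quote only the triangular shape of the table of marks, the theorems of Maschke and Wedderburn, and Dress's description of the idempotents of $B(G)$, all of which also underlie \cite{BK}. The statement on $B^{\trl}(G,G)$ uses only the first of them.

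Our two tools have antecedents. The action in Lemma~\ref{lem action} is a form of the fixed point formula of Boltje and Danz \cite[Theorem~2.3]{BD}, and its bifree part is their map $\sigma$, cf.~\cite[Theorem~5.5]{BD}. Part~(c) of that lemma refines a formula from \cite{BP}, and permutation modules on classes of homomorphisms already occur in \cite{MP}. The trace argument in Lemma~\ref{lem trace} is the one Coleman \cite{C} used for group rings. What we add is their combination in Proposition~\ref{prop key}. For the blocks of $\QQ B^\Delta(G,G)$ we keep the approach of \cite{BD} and \cite{BK}, and include the short proof.

\medskip
Section~\ref{sec notation} fixes notation, and Section~\ref{sec reduction} carries out the reduction to $B(G)$. It is applied to the bifree ring in Section~\ref{sec bifree}, to fusion systems in Section~\ref{sec fusion}, and to the left-free ring in Section~\ref{sec left-free}. Section~\ref{sec criterion}, on which the main theorems do not depend, gives a short proof of the character criterion for (\ref{eqn relation intro}), including a form of it that does not involve $G$. We close with two examples in Section~\ref{sec ex}.


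\section{Notation}\label{sec notation}

In all that follows, $G$ is a finite group, $R$ is an integral domain in which $|G|\neq0$, and $K$ is its field of fractions. The case $R=K$ is allowed.

\begin{nothing}\label{noth general} {\bf Groups and coefficients.}\quad
Conjugation by $g\in G$ is written $c_g$. For $U\le G$, let $\iota_U\colon U\to G$ be the inclusion and let $\Aut_G(U)$ be the group of automorphisms of $U$ induced by $N_G(U)$. The class $\{c_g\lambda\mid g\in G\}$ of a homomorphism $\lambda\colon U\to G$ is written $[\lambda]$. These classes form a set $\Hombar(U,G)$, and the classes of injective homomorphisms form a subset $\Injbar(U,G)$. Both are right $\Out(U)$-sets under composition.

The integral results will be proved under the following hypothesis:
\begin{equation}\tag{$*$}
  \text{for all $U\le G$, each prime dividing $[\Aut(U):\Aut_G(U)]$ is a non-zero non-unit of $R$.}
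\end{equation}
It holds for $R=\ZZ$. As the index divides $|\Out(U)|$, it also holds for all rings allowed in \cite[Theorems~3.8 and~5.11]{BK}.

If $R$ has characteristic $0$, then a fraction $r/n$ in lowest terms lies in $R$ if and only if $n$ is a unit of $R$. This is because $1/n\in\ZZ+\ZZ\cdot r/n$.
\end{nothing}

\begin{nothing}\label{noth marks} {\bf Marks.}\quad
For a subgroup $L$ of a finite group $H$, the mark $\Phi_L$ is the linear form on the Burnside ring $B(H)$ that counts $L$-fixed points. Let $\calS$ be a conjugation-closed set of subgroups of $H$. The matrix $(\Phi_L([H/L']))$, indexed by the conjugacy classes in $\calS$ ordered by size, is triangular with diagonal entries $[N_H(L):L]$. So, if $|H|\neq0$ in $K$, taking marks is a bijection from the $K$-span of the $[H/L]$, $L\in\calS$, to the conjugation-invariant functions $\calS\to K$. We use this for $H=G$ and $H=G\times G$.
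\end{nothing}

\begin{nothing}\label{noth bisets} {\bf Bisets.}\quad
A finite $(G,G)$-biset is viewed as a $G\times G$-set by $(g,h)x=gxh^{-1}$, and classes of bisets are multiplied by $[X][Y]=[X\times_GY]$. For homomorphisms $\lambda,\mu\colon U\to G$ put
\begin{equation*}
  \Gamma(\lambda,\mu):=\{(\lambda(u),\mu(u))\mid u\in U\}\quad\text{and}\quad
  X_\lambda:=(G\times G)/\Gamma(\lambda,\iota_U)\,.
\end{equation*}
We call $\Gamma(\lambda,\iota_U)$ a {\em graph}, and a {\em twisted diagonal} if $\lambda$ is injective. The elements $[X_\lambda]$, one for each conjugacy class of graphs, form the standard basis of $B^{\trl}(G,G)$. Those with $\lambda$ injective form the standard basis of $B^\Delta(G,G)$.

The ring homomorphism $\Delta\colon B(G)\to B^\Delta(G,G)$ sends a $G$-set $Y$ to $Y\times G$, with $g(y,k)h=(gy,gkh)$. It maps the basis elements $[G/U]$ injectively to standard basis elements $[X_{\iota_U}]$. Hence an element $b\in KB(G)$ with $\Delta(b)\in RB^{\trl}(G,G)$ lies in $RB(G)$.
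\end{nothing}


\section{Reduction to the Burnside ring}\label{sec reduction}

Let $X$ be a left-free biset, let $U\le G$, and let $\mu\colon U\to G$ be a homomorphism. Call $x\in X$ {\em $\mu$-stable} if $x\mu(U)\subseteq Gx$. In this case the equation
\begin{equation*}
  x\,\mu(u)=\mu_x(u)\,x\qquad(u\in U)
\end{equation*}
defines a homomorphism $\mu_x\colon U\to G$. Choose a set $T$ of representatives of the left $G$-orbits of $X$, and set
\begin{equation}\label{eqn action}
  [X]\cdot[\mu]:=\sum_{x\in T,\ x\text{ $\mu$-stable}}[\mu_x]\,.
\end{equation}
Since $\mu_{gx}=c_g\mu_x$ and $(c_g\mu)_x=\mu_{xg}$, the sum depends neither on $T$ nor on the representative of $[\mu]$. We extend (\ref{eqn action}) bilinearly. For $a\in RB^{\trl}(G,G)$, we write $a_{\lambda,\mu}\in R$ for the coefficient of $[\lambda]$ in $a\cdot[\mu]$.

\begin{lemma}\label{lem action}
Formula (\ref{eqn action}) makes $R\Hombar(U,G)$ a left $RB^{\trl}(G,G)$-module, and $R\Injbar(U,G)$ is stable under $RB^\Delta(G,G)$. For $a\in RB^{\trl}(G,G)$ and $b\in RB(G)$ the following hold.

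\smallskip
{\rm (a)} $|C_G(\lambda(U))|\,a_{\lambda,\mu}=\Phi_{\Gamma(\lambda,\mu)}(a)$. In particular, $a$ is determined by the elements $a\cdot[\iota_U]$, $U\le G$.

\smallskip
{\rm (b)} $a\cdot[\mu\alpha]=(a\cdot[\mu])\alpha$ for every epimorphism $\alpha\colon U'\to U$ between subgroups of $G$. In particular, the action commutes with that of $\Out(U)$.

\smallskip
{\rm (c)} $\Delta(b)\cdot[\mu]=\Phi_{\mu(U)}(b)\,[\mu]$.
\end{lemma}

\begin{proof}
If $T$ and $T'$ represent the left orbits of $X$ and $Y$, then the points $x\times_Gy$, $(x,y)\in T\times T'$, represent the left orbits of $X\times_GY$. Such a point is $\mu$-stable exactly when $y$ is $\mu$-stable and $x$ is $\mu_y$-stable, and then $\mu_{x\times_Gy}=(\mu_y)_x$. So the action is associative. It is unital by (c). If $X$ is bifree and $\mu$ is injective, then $\mu_x$ is injective.

(a) The fixed points of $\Gamma(\lambda,\mu)$ in $X$ are the $\mu$-stable points $x$ with $\mu_x=\lambda$. As $\mu_{gx}=c_g\mu_x$, each orbit contributing $[\lambda]$ to (\ref{eqn action}) contains $|C_G(\lambda(U))|$ of them, and the other orbits contain none. The second statement follows from~\ref{noth marks}.

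(b) The maps $\mu$ and $\mu\alpha$ have the same stable points, and $(\mu\alpha)_x=\mu_x\alpha$.

(c) For a $G$-set $Y$, the points $x=(y,1)$ represent the left orbits of $Y\times G$. Such a point is $\mu$-stable exactly when $\mu(U)$ fixes $y$, and then $\mu_x=\mu$.
\end{proof}

Part (c) gives the commutator formula
\begin{equation}\label{eqn commutator}
  \bigl(\Delta(b)\,a-a\,\Delta(b)\bigr)_{\lambda,\mu}
  =\bigl(\Phi_{\lambda(U)}(b)-\Phi_{\mu(U)}(b)\bigr)\,a_{\lambda,\mu}\,.
\end{equation}
We read it first as a condition on $a$ and then as a condition on $b$.

\begin{corollary}\label{cor commute}
{\rm (a)} Suppose that $a\in RB^{\trl}(G,G)$ commutes with $\Delta(B(G))$. Then $a_{\lambda,\mu}=0$ unless $\lambda(U)$ and $\mu(U)$ are conjugate in $G$.

\smallskip
{\rm (b)} Let $b\in RB(G)$ and $\lambda\colon U\to G$. If $\Delta(b)$ commutes with $[X_\lambda]$, then $\Phi_{\lambda(U)}(b)=\Phi_U(b)$.
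\end{corollary}

\begin{proof}
(a) The element $a$ commutes with $\Delta(KB(G))$. By \ref{noth marks}, any two non-conjugate subgroups are distinguished by the marks of some $b\in KB(G)$.

(b) The mark of $[X_\lambda]$ at $\Gamma(\lambda,\iota_U)$ divides $|G|^2$. So $[X_\lambda]_{\lambda,\iota_U}\neq0$ in $R$, by Lemma~\ref{lem action}(a).
\end{proof}

The next lemma is essentially \cite[Lemma~3.1]{BK}. Coleman's argument \cite{C} proves it without modular representation theory.

\begin{lemma}\label{lem trace}
Let a finite group $A$ act transitively on a set $\Omega$, and suppose that each prime dividing $n:=|\Omega|$ is a non-zero non-unit of $R$. Then $0$ and $1$ are the only idempotents of $\End_{RA}(R\Omega)$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. If $n>1$, then some prime is neither zero nor a unit in $R$, so $R$ has characteristic $0$. Let $f$ be an idempotent, of rank $r$ over $K$. By transitivity all diagonal entries of $f$ have the same value $d\in R$, so $r=\mathrm{tr}(f)=nd$. Thus $r/n\in R$. By \ref{noth general} and the hypothesis, $r/n$ is an integer. Hence $r=0$ or $r=n$.
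\end{proof}

\begin{proposition}\label{prop key}
Assume $(*)$. If an idempotent $e\in RB^{\trl}(G,G)$ commutes with $\Delta(B(G))$, then $e=\Delta(b)$ for an idempotent $b\in RB(G)$. This applies in particular to the central idempotents of $RB^\Delta(G,G)$ and of $RB^{\trl}(G,G)$.
\end{proposition}

\begin{proof}
Let $U\le G$, and let $\Omega\subseteq\Hombar(U,G)$ consist of the classes $[\lambda]$ with $\lambda(U)$ conjugate to $U$. This is the $\Aut(U)$-orbit of $[\iota_U]$, and it has $[\Aut(U):\Aut_G(U)]$ elements. By Corollary~\ref{cor commute}(a), $e$ maps $R\Omega$ into itself. By Lemmas~\ref{lem action}(b) and~\ref{lem trace}, it acts on $R\Omega$ as a scalar $d(U)\in\{0,1\}$. By Lemma~\ref{lem action}(a), $d(U)=e_{\iota_U,\iota_U}$ depends only on the conjugacy class of $U$. So there is an idempotent $b\in KB(G)$ with marks $d(U)$, and
\begin{equation*}
  e\cdot[\iota_U]=d(U)\,[\iota_U]=\Delta(b)\cdot[\iota_U]\quad\text{for all $U\le G$.}
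\end{equation*}
Therefore $e=\Delta(b)$ by Lemma~\ref{lem action}(a), and $b\in RB(G)$ by \ref{noth bisets}.
\end{proof}


\section{Central idempotents of the bifree ring}\label{sec bifree}

In this section, $\pi$ is the set of primes that divide $|G|$ and are non-units of $R$. For $U\le G$, let $U^{(\pi)}$ be the smallest normal subgroup of $U$ whose quotient is a solvable $\pi$-group. One calls $U$ {\em $\pi$-perfect} if $U=U^{(\pi)}$. The group $U^{(\pi)}$ is always $\pi$-perfect, and it equals $U^{(\infty)}$ when $R=\ZZ$.

\begin{remark}\label{rem Dress}
Let $\ZZ_{(\pi)}$ be the ring of rational numbers whose denominator has no prime factor in $\pi$. Dress's theorem (\cite{D}; for this form see \cite{Y} or \cite[Section~3.3]{Bo}) says that an idempotent $b\in\QQ B(G)$ lies in $\ZZ_{(\pi)}B(G)$ if and only if
\begin{equation}\label{eqn Dress}
  \Phi_U(b)=\Phi_{U^{(\pi)}}(b)\quad\text{for all $U\le G$.}
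\end{equation}
The same condition decides whether an idempotent $b\in KB(G)$ lies in $RB(G)$. Indeed, in characteristic $0$ the coefficients of $b$ lie in $\ZZ[1/|G|]$ by \ref{noth marks}, and by \ref{noth general} such a number lies in $R$ exactly when it lies in $\ZZ_{(\pi)}$. In positive characteristic, $|G|$ is a unit of $R$ and $\pi$ is empty, so every idempotent lies in $RB(G)$ and satisfies (\ref{eqn Dress}).
\end{remark}

\begin{theorem}\label{thm bifree R}
Assume $(*)$. For $\pi$-perfect $W\in\Sigmahat_G$, let $b_W\in KB(G)$ have mark $1$ at the subgroups $U$ with $U^{(\pi)}\cong W$, and mark $0$ at all others. Then the elements $e_W:=\Delta(b_W)$ are the distinct blocks of $RB^\Delta(G,G)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop key}, each central idempotent is $\Delta(b)$ for an idempotent $b\in RB(G)$. By Corollary~\ref{cor commute}(b), the marks of $b$ agree at isomorphic subgroups. Conversely, if $b$ has this property and $a\in RB^\Delta(G,G)$, then $\Delta(b)a-a\Delta(b)$ annihilates every $[\iota_U]$ by (\ref{eqn commutator}), so it is zero.

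With Remark~\ref{rem Dress}, the central idempotents thus correspond to the functions $U\mapsto\Phi_U(b)\in\{0,1\}$ that depend only on the isomorphism type of $U^{(\pi)}$. Products correspond to pointwise products, so the primitive ones are the $e_W$.
\end{proof}

Now suppose that $|\Out(U)|\neq0$ in $K$ for all $U\le G$. We label the simple right $K\Out(U)$-modules by their characters $\chi\in\Irr_K(\Out(U))$. Let $\calE_G$ be the set of pairs $(U,\chi)$ with $U\in\Sigmahat_G$ such that $\chi$ occurs in $K\Injbar(U,G)$.

\begin{theorem}\label{thm bifree K}
Assume that $|\Out(U)|\neq0$ in $K$ for all $U\le G$. For each $(U,\chi)\in\calE_G$ there is a unique $e_{(U,\chi)}\in KB^\Delta(G,G)$ which acts on $K\Injbar(U,G)$ as the projection onto the $\chi$-isotypic component and annihilates $K\Injbar(V,G)$ for all other $V\in\Sigmahat_G$. These elements are the distinct blocks of $KB^\Delta(G,G)$. If also $(*)$ holds, then
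\begin{equation}\label{eqn eW}
  e_W=\sum_{(U,\chi)\in\calE_G,\ U^{(\pi)}\cong W}e_{(U,\chi)}\,.
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem action} gives an algebra homomorphism
\begin{equation}\label{eqn sigma}
  KB^\Delta(G,G)\to\prod_{U\in\Sigmahat_G}\End_{K\Out(U)}(K\Injbar(U,G))\,.
\end{equation}
An element of the $U$-th factor is a matrix that is constant on the $\Out(U)$-orbits of pairs $([\lambda],[\mu])$. A pair $(\lambda,\mu)$ of injective homomorphisms is the same as an isomorphism from $U$ onto a twisted diagonal, namely $\Gamma(\lambda,\mu)$. Two such isomorphisms have the same image exactly when they differ by an automorphism of $U$. So the orbits correspond bijectively to the conjugacy classes of twisted diagonals isomorphic to $U$. By Lemma~\ref{lem action}(a), the map (\ref{eqn sigma}) therefore lists the marks at all classes of twisted diagonals, each multiplied by a non-zero scalar. It is bijective by~\ref{noth marks}.

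By Maschke's theorem $K\Injbar(U,G)$ is semisimple, so the blocks of its endomorphism ring are the isotypic projections. Finally, by Lemma~\ref{lem action}(c), both sides of (\ref{eqn eW}) act on $K\Injbar(U,G)$ as $1$ if $U^{(\pi)}\cong W$, and as $0$ otherwise.
\end{proof}


\section{Central idempotents of the ring of a fusion system}\label{sec fusion}

Let $\calF$ be a fusion system, saturated or not, on a finite $p$-group $S$, and take $G=S$. The elements $[X_\lambda]$ with $\lambda\in\Hom_\calF(P,S)$, $P\le S$, span a subring $B^\calF(S,S)$ of $B^\Delta(S,S)$ which contains $\Delta(B(S))$, cf.~\cite{BD}. Our argument also gives \cite[Theorem~4.3]{BK}.

\begin{theorem}\label{thm fusion}
Suppose that $p$ and all primes dividing $[\Aut_\calF(P):\Aut_S(P)]$, $P\le S$, are non-zero non-units of $R$. Then $1$ is the only block of $RB^\calF(S,S)$.
\end{theorem}

\begin{proof}
Let $e$ be a central idempotent. The graphs of morphisms in $\calF$ are closed under conjugation and under taking subgroups. So $e_{\lambda,\iota_P}\neq0$ implies $\lambda\in\Hom_\calF(P,S)$, by Lemma~\ref{lem action}(a). By Corollary~\ref{cor commute}(a) we get $e\cdot[\iota_P]\in R\Omega$, where $\Omega$ is the $\Aut_\calF(P)$-orbit of $[\iota_P]$. By Lemma~\ref{lem action}(b), $e$ preserves $R\Omega$. As $|\Omega|=[\Aut_\calF(P):\Aut_S(P)]$, the proof of Proposition~\ref{prop key} applies with this $\Omega$, and $e=\Delta(b)$ for an idempotent $b\in RB(S)$. Since $P^{(\pi)}=1$ for all $P\le S$, all marks of $b$ are equal by (\ref{eqn Dress}). Hence $b$ is $0$ or $1$.
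\end{proof}


\section{Central idempotents of the left-free ring}\label{sec left-free}

The integral statement needs nothing beyond Section~\ref{sec reduction}.

\begin{theorem}\label{thm left-free R}
Assume $(*)$. Then $1$ is the only block of $RB^{\trl}(G,G)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop key}, each central idempotent is $\Delta(b)$ for an idempotent $b\in RB(G)$. Corollary~\ref{cor commute}(b), applied to the trivial homomorphism $U\to G$, gives $\Phi_U(b)=\Phi_1(b)$ for all $U\le G$. Hence $b$ is $0$ or $1$.
\end{proof}

\begin{theorem}\label{thm left-free K}
Assume that $|\Out(U)|\neq0$ in $K$ for all $U\le G$, and set $\Lambda:=KB^{\trl}(G,G)$. The center of $\Lambda$ lies in $KB^\Delta(G,G)$. The blocks of $\Lambda$ are the sums $e_\calE:=\sum_{(U,\chi)\in\calE}e_{(U,\chi)}$, where $\calE$ runs through the classes of the equivalence relation on $\calE_G$ generated by $e_{(U,\chi)}\Lambda e_{(U',\chi')}\neq\{0\}$.
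\end{theorem}

\begin{proof}
Let $z\in\Lambda$ be central. By \ref{noth marks}, some $z'\in KB^\Delta(G,G)$ has the same marks as $z$ at all twisted diagonals. If $\lambda\colon U\to G$ is not injective, then $z'_{\lambda,\iota_U}=0$ by Lemma~\ref{lem action}, and $z_{\lambda,\iota_U}=0$ by Corollary~\ref{cor commute}(a). So $z$ and $z'$ have the same marks at all graphs, and $z=z'$.

By Theorem~\ref{thm bifree K}, every central idempotent of $\Lambda$ is therefore $e_\calE$ for some subset $\calE\subseteq\calE_G$. An idempotent $f$ is central if and only if $f\Lambda(1-f)=\{0\}=(1-f)\Lambda f$. For $f=e_\calE$ this says that $\calE$ is a union of equivalence classes.
\end{proof}

Theorems~\ref{thm bifree intro} and~\ref{thm left-free intro} are now proved. As a supplement we express the relation through characters.

We regard characters of $\Out(U)$ as characters of $\Aut(U)$. We write $\chi^*$ for the dual of $\chi$, and $\chi_V$ for its transport to $\Aut(V)$ along any isomorphism $U\cong V$. The group $\Aut(U)\times\Aut(U')$ acts on the set $\Sur(U',U)$ of epimorphisms $U'\to U$ by $(\omega,\omega')\cdot\alpha=\omega\alpha\omega'^{-1}$. Let $L_\alpha$ be the stabilizer of $\alpha$.

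\begin{lemma}\label{lem criterion}
Let $K$ have characteristic $0$.

\smallskip
{\rm (a)} Let $U\in\Sigmahat_G$ and $\chi\in\Irr_K(\Out(U))$. Then $(U,\chi)\in\calE_G$ if and only if $(\chi_V|_{\Aut_G(V)},1)\neq0$ for some $V\le G$ with $V\cong U$.

\smallskip
{\rm (b)} For $(U,\chi),(U',\chi')\in\calE_G$ the following are equivalent:

\smallskip
{\rm (i)} $e_{(U,\chi)}\,KB^{\trl}(G,G)\,e_{(U',\chi')}\neq\{0\}$.

\smallskip
{\rm (ii)} $((\chi^*\times\chi')|_{L_\alpha},1)\neq0$ for some $\alpha\in\Sur(U',U)$.

\smallskip
{\rm (iii)} For some subgroups $V\cong U$ and $V'\cong U'$ of $G$ and some $\alpha\in\Sur(V',V)$, the values of $\chi_V^*\times\chi'_{V'}$ on the set $(\Aut_G(V)\times\Aut_G(V'))L_\alpha$ have non-zero sum.
\end{lemma}

Part (a) and the equivalence of (i) and (iii) make up \cite[Lemma~5.6]{BK}. The sum used there differs from ours by the factor $|\Inn(V)\times\Inn(V')|$. Condition (ii) does not involve $G$. It appears in \cite[Lemma~5.9]{BK} for subgroups on which $G$ induces only inner automorphisms. It is also the condition suggested by the known description of rational global functors in terms of epimorphisms of finite groups, cf.~\cite[Section~2]{Wi}; see also \cite{We}.


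\section{Proof of Lemma~\ref{lem criterion}}\label{sec criterion}

\begin{proof}
(a) The $\Aut(U)$-orbits on $\Injbar(U,G)$ correspond to the conjugacy classes of subgroups $V\cong U$. After identifying $U$ with $V$, the stabilizer of $[\iota_V]$ is $\Aut_G(V)$. Now apply Frobenius reciprocity.

\smallskip
(b) We first show that (i) is equivalent to (ii). Put $e:=e_{(U,\chi)}$, $e':=e_{(U',\chi')}$ and $N:=K\Hombar(U',G)$. Let $M$ and $M'$ be simple right modules affording $\chi$ and $\chi'$. If we allow arbitrary $\lambda$ in the proof of Theorem~\ref{thm bifree K}, and replace twisted diagonals by graphs, we see that the action gives a bijection
\begin{equation*}
  KB^{\trl}(G,G)\to\prod_{V\in\Sigmahat_G}\Hom_{K\Out(V)}\bigl(K\Injbar(V,G),K\Hombar(V,G)\bigr)\,.
\end{equation*}
If $a$ corresponds to $(f_V)$, then $eae'$ corresponds to $(e\circ f_V\circ e')$. By the definition of $e'$, (i) therefore holds exactly when $M'$ occurs in $eN$.

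Factoring each homomorphism through its image gives an isomorphism
\begin{equation*}
  \bigoplus_{V\in\Sigmahat_G}K\Injbar(V,G)\otimes_{K\Aut(V)}K\Sur(U',V)\to N\,,\qquad
  [\mu]\otimes\alpha\mapsto[\mu\alpha]\,.
\end{equation*}
By Lemma~\ref{lem action}(b), $e$ acts through the first tensor factors. So $eN$ is a direct sum of a positive number of copies of $M\otimes_{K\Aut(U)}K\Sur(U',U)$. A homomorphism from this module to $M'$ is a family of linear maps $h_\alpha\colon M\to M'$ satisfying $h_{\omega\alpha\omega'}(m)=h_\alpha(m\omega)\omega'$. Working orbit by orbit, we see that a non-zero family exists exactly when, for some $\alpha$, there is a linear map $h\neq0$ with $h(m\omega)=h(m)\omega'$ for all $(\omega,\omega')\in L_\alpha$. This is (ii).

\smallskip
To compare (ii) with (iii), identify $V$ with $U$ and $V'$ with $U'$. Put $A:=\Aut(U)\times\Aut(U')$, $D:=\Aut_G(V)\times\Aut_G(V')$ and $\psi:=\chi^*\times\chi'$. For $L\le A$, let $\varepsilon_L\in KA$ be the average of the elements of $L$. The sum in (iii) is a positive multiple of $\psi(\varepsilon_D\varepsilon_{L_\alpha})$. If it is non-zero, then $\varepsilon_{L_\alpha}$ does not annihilate the module affording $\psi$, and (ii) holds.

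Conversely, let $\alpha$ satisfy (ii), and choose $V$ and $V'$ as in (a). The absolutely irreducible constituents of $\chi$ are Galois conjugate, and so are those of $\chi'$. Hence $\theta(\varepsilon_D)$ is a positive integer for every absolutely irreducible constituent $\theta$ of $\psi$. By Schur's lemma,
\begin{equation*}
  \frac1{|A|}\sum_{t\in A}\psi(\varepsilon_D\,t\varepsilon_{L_\alpha}t^{-1})
  =\sum_\theta(\psi,\theta)\,\frac{\theta(\varepsilon_D)\,\theta(\varepsilon_{L_\alpha})}{\theta(1)}\,.
\end{equation*}
The terms on the right are non-negative rational numbers, and one of them is positive by (ii). As $tL_\alpha t^{-1}=L_{t\cdot\alpha}$, some $t\cdot\alpha$ satisfies (iii).
\end{proof}


\section{Examples}\label{sec ex}

Two small groups illustrate the role of hypothesis $(*)$.

\begin{example}
(a) Let $G$ have order $3$, let $\omega$ be its inversion automorphism, and put $t:=[X_\omega]$. Then $t^2=1$. Multiplication by $t$, on either side, fixes the two remaining standard basis elements of $B^{\trl}(G,G)$. So for $R=\ZZ[1/2]$ the idempotent $(1-t)/2$ is central in $RB^{\trl}(G,G)$ and does not lie in $\Delta(RB(G))$. Thus $(*)$ cannot be omitted from Proposition~\ref{prop key} or from Theorems~\ref{thm bifree R} and~\ref{thm left-free R}.

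\smallskip
(b) Let $G$ be the symmetric group of degree $3$. Then $\Aut_G(U)=\Aut(U)$ for all $U\le G$, so $(*)$ holds even for $R=\QQ$. Hence $\QQ B^\Delta(G,G)$ has four blocks by Theorem~\ref{thm bifree R}, while $\QQ B^{\trl}(G,G)$ has only one by Theorem~\ref{thm left-free R}.
\end{example}


\end{document}
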